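# Metastable reduction of Markov chains uniformly in time, and a sharp comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betz and Le Roux attached to a perturbed finite Markov chain an effective chain with asymptotically correct escape probabilities and stationary distribution. We prove that it also reproduces the metastable dynamics at all times simultaneously, with error linear in the perturbation and with no regularity assumption. This follows from two non-asymptotic theorems, neither of which needs reversibility. The first says that changing the transition probabilities out of $k$ states of a lazy $n$-state chain by a relative amount $\delta$ changes the law at any time by $O(k\sqrt n\,\delta)$. This order is optimal for every $k$. The second reduces an arbitrary irreducible chain to a subset of its states, with an error bound independent of time and of the size of the state space.

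## 1. Introduction

State spaces are finite. We write $\|A\|=\max_x\sum_y|A(x,y)|$, so the norm of a difference of stochastic matrices is twice the largest total variation distance between corresponding rows. A stochastic matrix $P$ is *lazy* if $P(x,x)\ge\frac12$ for all $x$.

### 1.1 Previous results

Betz and Le Roux [BL] study irreducible chains $P_\varepsilon\to P_0$ on a fixed state space. Their main theorem, [BL, Theorem 4.3], says that an effective chain $\hat P_\varepsilon$, with one state for each essential class of $P_0$, has asymptotically correct escape probabilities and stationary distribution. They reach longer time scales by iteration. This needs a *regularity* assumption: ratios of products of transition probabilities must converge in $[0,\infty]$. Their comparison theorem, [BL, Theorem 3.4], says that entrywise asymptotically equivalent chains have asymptotically equivalent hitting probabilities.

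The strongest related results that I know of are the following.

* **Regular families on a fixed state space.** Landim and Xu [LX] prove convergence to a reduced chain on each metastable time scale. Freidlin and Koralov [FK] find the limiting laws between these scales, and Bertini, Gabrielli and Landim [BGL] find them at the scales themselves. Alberici, Gabrielli and Pallotta [AGP] treat the invariant measure. These are limit theorems without error bounds.
* **Approximation uniformly in time.** Coderch, Willsky, Sastry and Castañon [CWSC] and Rohlicek and Willsky [RW] obtain this for generators analytic in $\varepsilon$. Berglund [Be] obtains it for trace processes under large deviation hypotheses.
* **Non-asymptotic reduction.** Fornace and Lindsey [FL] bound the error of reducing a *reversible* chain to a subset of states, in spectral and nuclear norms.
* **Comparison.** Relative perturbations of size $\delta$ change stationary distributions and hitting probabilities by $O(n\delta)$. See O'Cinneide [OC], and [SV, TVW] for related bounds. Standard bounds valid for all times, such as [Mi], contain a mixing time, which is large for metastable chains.

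### 1.2 A sharp comparison theorem

**Theorem 1.** *Let $P,\tilde P$ be lazy stochastic matrices on $n$ states with*
$$e^{-\delta_x}P(x,y)\le\tilde P(x,y)\le e^{\delta_x}P(x,y)\qquad(x\ne y),\tag{1}$$
*where $\delta_x\geq0$.*

*(a) For every $t\ge0$,*
$$\|P^t-\tilde P^t\|\le 2500\,\sqrt n\,\sum_x\delta_x .$$

*(b) There is an absolute $n_0$ such that, for all $n\ge n_0$ and $1\le k\le n$, there are irreducible lazy $P,\tilde P$ that differ in at most $k$ rows, satisfy (1) with $\delta_x\le 3000/(k\sqrt n)$, and have $\|P^t-\tilde P^t\|\ge1$ for some $t$.*

*Both statements also hold for continuous-time chains, with (1) imposed on the jump rates and no further assumption.*

The worst-case sensitivity of the time-$t$ law to relative errors is therefore of order exactly $n^{3/2}$. For the stationary law it is of order $n$. Laziness cannot simply be dropped: compare the two-state chains that flip with probabilities $1$ and $e^{-\delta}$.

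### 1.3 Reduction of an arbitrary chain

Let $P$ be irreducible on $S$, not necessarily lazy or aperiodic. Let $M\subset S$ have $m\ge1$ elements. Let $\tau=\tau_M$ be the first time $s\ge0$ with $X_s\in M$, and let $\tau^+$ be the first such time $s\ge1$. For $i,j\in M$ and $x,y\in S$ put
$$H(x,j)=\mathbb P_x(X_\tau=j),\qquad K(i,j)=\mathbb P_i(X_{\tau^+}=j),\qquad D_i=\mathbb E_i\tau^+,$$
$$U(i,y)=D_i^{-1}\,\mathbb E_i\#\{0\le s<\tau^+:X_s=y\}.$$
The matrices $H,K,U$ are stochastic. With $D=\operatorname{diag}(D_i)$, the reduced chain is
$$\bar P=I+D^{-1}(K-I).$$
This is a construction of milestoning type; compare the induced chain of [FL]. Define
$$T=\max_{x\in S}\mathbb E_x\tau,\qquad q=\max_{i\in M}\big(1-\bar P(i,i)\big),\qquad \beta=\max_{i\in M}\frac{\mathbb E_i[\tau^+;X_{\tau^+}\ne i]}{D_i},\qquad \eta=\beta+Tq .$$
Here $\beta$ measures the fraction of time spent in transit between different points of $M$. The product $Tq$ compares the time to reach $M$ with the time to move within $M$.

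**Theorem 2.** *For every $t\ge0$,*
$$\|P^tH-H\bar P^t\|\le4000\,m^2\eta,\tag{2}$$
$$\|P^t-H\bar P^tU\|\le4000\,m^2\eta+4T\,\|P^{t+1}-P^t\|.\tag{3}$$
*If $P$ is lazy, the last term is at most $480\,|S|\,T/(t+1)$.*

The row $(P^tH)(x,\cdot)$ is the law of the first point of $M$ visited from time $t$ onwards. Thus (2) says that $\bar P$ describes the motion between wells at all times, however many further time scales $\bar P$ itself contains. I do not claim that the factor $m^2$ is optimal.

Theorem 2 gives a multi-scale description of a single chain, with no small parameter. Define
$$\theta_m=1+\min_{|M|=m}\ \max_{x\in S}\mathbb E_x\tau_M,\qquad\text{so that}\quad\theta_1\ge\theta_2\ge\dots\ge\theta_{|S|}=1 .$$
Every large gap in this sequence yields an accurate reduced chain.

**Corollary 3.** *Let $m\ge2$, suppose $\rho=\theta_m/\theta_{m-1}\le\frac12$, and let $M$ attain $\theta_m$. Then (2) and (3) hold with $\eta\le9\rho\log_2(2/\rho)$.*

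### 1.4 The improved Betz–Le Roux theorem

Let $P_0$ be stochastic, with essential classes $E_1,\dots,E_m$, stationary laws $\nu_i$ on $E_i$, and transient set $F$. Choose $x_i\in E_i$ and let $M=\{x_1,\dots,x_m\}$. Let $H_0(x,x_j)$ be the $P_0$-probability of absorption in $E_j$ from $x$, and let $U_0(x_i,\cdot)=\nu_i$.

For an irreducible $P$, the effective chain of [BL] is the stochastic matrix on $M$ with
$$\hat P(x_i,x_j)=\nu_i(x_i)K(x_i,x_j)\qquad(i\ne j).$$
Write $\mu,\hat\mu$ for the stationary laws of $P,\hat P$.

**Theorem 4.** *There are $C,\varepsilon_0>0$, depending only on $P_0$, such that the following hold for every irreducible $P$ with $\varepsilon:=\|P-P_0\|\le\varepsilon_0$.*

*(a) For all $t\ge0$, all $i$ and all $x\in E_i$,*
$$\sum_j\big|P^t(x,E_j)-\hat P^t(x_i,x_j)\big|\le C\varepsilon .$$

*(b) If the classes $E_i$ are aperiodic for $P_0$, then for all $t\ge0$,*
$$\big\|P^t-P_0^t-H_0(\hat P^t-I)U_0\big\|\le C\varepsilon .$$

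*(c) The ratios*
$$\frac{\hat\mu(x_i)}{\mu(E_i)}\qquad\text{and}\qquad\frac{\hat{\mathbb P}_{x_i}(\tau_{x_j}<\tau^+_{x_i})}{\sum_{x\in E_i}\nu_i(x)^2\,\mathbb P_x(\tau_{E_j}<\tau_x^+)}\quad(i\neq j)$$
*differ from $1$ by at most $C\varepsilon$.*

Part (c) is [BL, Theorem 4.3] with a rate, and its proof follows theirs. Parts (a) and (b) do not follow from (c). For example, the two orientations of a 3-cycle with jump probability $\varepsilon$ have the same escape probabilities and stationary law, but different laws at times of order $1/\varepsilon$. The order $\varepsilon$ in (a) is optimal, because $P(x,F)$ can be of that order.

Section 5 of [BL] asks how accurately $\hat P$ must be computed to give the correct dynamics on all later time scales. By Theorem 1, relative accuracy $\delta$ in the off-diagonal entries adds only $O(m^{3/2}\delta)$ to the errors in (a) and (b).

**What is new.** For analytic families, an approximation of the form (b) goes back to [CWSC, RW]. For a fixed state space, qualitative $o(1)$ statements can presumably be extracted from [LX, BGL] by passing to subsequences. The contributions here are the inequalities with absolute constants in Theorems 1 and 2 and Corollary 3, the optimal dimension dependence in Theorem 1, and the linear rate in Theorem 4, which is uniform over all perturbations of $P_0$.

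## 2. Three estimates for lazy chains

In this section $P$ is lazy on $n$ states and $Q=P-I$. We use the following fact: if $A$ has zero row sums, then
$$\|A\|=2\max\{(Af)(x):x\in S,\ f\in[0,1]^S\}.\tag{4}$$

The first lemma is a discrete-time relative of the steepest increase property of phase-type densities, conjectured by O'Cinneide and proved by Yao [Y]. We prove it directly.

**Lemma 5.** *For all $t\ge0$, $\|QP^t\|\le120\,n/(t+1)$.*

*Proof.* Fix $f\in[0,1]^S$ and put $u_k=P^kf$. For $k\ge1$ put $v_k=u_k-u_{k-1}$ and $b_k=\max_xv_k(x)$. By (4) it suffices to prove $b_t\le60n/t$ for $t\ge1$. This is clear for $t=1$, and we use induction.

For $\lambda\ge0$ define
$$\ell_k(x,\lambda)=v_k(x)-\lambda u_k(x),\qquad\psi_k(\lambda)=\max_x\ell_k(x,\lambda).$$
Then $b_k-\lambda\le\psi_k(\lambda)\le b_k$. Since $\ell_{k+1}=P\ell_k$, we have $\psi_{k+1}\le\psi_k$. Since $2P-I$ is stochastic, we have $2\ell_{k+1}-\ell_k\le\psi_k$, in addition to $\ell_k\le\psi_k$. Hence, whenever $x$ attains the maximum defining $\psi_{k+1}(\lambda)$,
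$$\psi_k(\lambda)-\psi_{k+1}(\lambda)\ge|\ell_{k+1}(x,\lambda)-\ell_k(x,\lambda)|.\tag{5}$$

Suppose that $t\ge2$ and $b:=b_t>60n/t$. Let $1\le k<t$. The function $\psi_{k+1}$ is a maximum of $n$ affine functions. So $[0,b/2]$ splits into at most $n$ intervals, on each of which one state $x$ attains the maximum. On such an interval, $\ell_{k+1}(x,\cdot)-\ell_k(x,\cdot)$ is affine with slope $-v_{k+1}(x)$, and
$$v_{k+1}(x)\ge\psi_{k+1}(\lambda)\ge\psi_t(\lambda)\ge b/2 .$$
The absolute value of an affine function of slope $a$ has integral at least $|a|w^2/4$ over an interval of length $w$. By (5) and Cauchy–Schwarz,
$$\int_0^{b/2}(\psi_k-\psi_{k+1})\,d\lambda\ge\frac b8\cdot\frac{(b/2)^2}{n}=\frac{b^3}{32n}.$$
Sum over $j\le k<t$, where $j=\lceil t/2\rceil$, so that $t-j\ge t/3$. This gives
$$\frac{t\,b^3}{96n}\le\int_0^{b/2}\big(b_j-(b-\lambda)\big)\,d\lambda=\frac b2\Big(b_j-\frac{3b}4\Big).$$
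By induction $b_j\le120n/t<2b$. The right side is therefore less than $5b^2/8$. This gives $b<60n/t$, a contradiction. ∎

For $\sigma>0$ let $R_\sigma=(I-\sigma Q)^{-1}$. This is a stochastic matrix that commutes with $P$. Taking $A=(I-\sigma Q)P^r$, Lemma 5 gives the factorization
$$P^r=R_\sigma A=AR_\sigma,\quad\|A\|\le2,\qquad\text{whenever }0<\sigma\le\frac{r+1}{120n}.\tag{6}$$

We use the matrix-forest theorem [CA] in the following form. A *forest* $\Gamma$ is a set of directed edges $(x,y)$ with $x\ne y$, having no cycles and at most one edge out of each state. Let $\operatorname{root}_\Gamma(x)$ be the endpoint of the maximal path from $x$. Then
$$R_\sigma(x,y)=\frac{\sum_{\Gamma:\,\operatorname{root}_\Gamma(x)=y}w(\Gamma)}{\sum_\Gamma w(\Gamma)},\qquad w(\Gamma)=\prod_{(a,b)\in\Gamma}\sigma P(a,b).\tag{7}$$

Call a matrix $\Delta$ *admissible at $z$* if it vanishes outside row $z$, that row sums to zero, and $|\Delta(z,y)|\le P(z,y)$ for $y\ne z$. Laziness then also gives
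$$|\Delta(z,z)|\le1-P(z,z)\le P(z,z).$$
We write $\partial$ for the derivative at $P$ in the direction $\Delta$.

**Lemma 6.** *If $\Delta$ is admissible at $z$, then $\|\partial R_\sigma\|\le1$.*

*Proof.* A forest has at most one edge out of $z$, so $\partial w(\Gamma)=\xi(\Gamma)w(\Gamma)$ with $|\xi|\le1$. Choose $\Gamma$ at random with probability proportional to $w$. Differentiating (7) gives
$$\partial R_\sigma(x,y)=\mathbb E\big[(\xi-\mathbb E\xi);\ \operatorname{root}_\Gamma(x)=y\big].$$
Hence $\sum_y|\partial R_\sigma(x,y)|\le\mathbb E|\xi-\mathbb E\xi|\le(\operatorname{Var}\xi)^{1/2}\le1$. ∎

**Lemma 7.** $\sum_{r\ge0}\|QP^r\|\le1920\,n^2$.

*Proof.* Group the forests in (7) by their number of edges. This gives
$$R_\sigma=\sum_{k=0}^{n-1}p_k(\sigma)J_k,\qquad p_k(\sigma)=\frac{c_k\sigma^k}{\sum_jc_j\sigma^j},$$
where the numbers $c_k\ge0$ and the stochastic matrices $J_k$ do not depend on $\sigma$. If $c_k>0$, then $1/p_k$ is convex in $\log\sigma$. So each $p_k$ is unimodal and has total variation at most $2$. Since $dR_\sigma/d\sigma=QR_\sigma^2$,
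$$\int_0^\infty\|QR_\sigma^2\|\,d\sigma\le2n .$$
Apply (6) to both $P^{\lfloor r/2\rfloor}$ and $P^{\lceil r/2\rceil}$. We get $\|QP^r\|\le4\|QR_\sigma^2\|$ for $0<\sigma\le(r+1)/(240n)$. Average this over $r/(240n)<\sigma\le(r+1)/(240n)$ and sum over $r$. The total is at most $4\cdot240n\cdot2n$. ∎

## 3. A martingale inequality

The next lemma bounds the expected local time of a bounded martingale along a deterministic curve by the *square root* of the curve's variation. It is the source of the factor $\sqrt n$. The functions $h_s$ in the proof are the integrated quantile functions familiar from [LS].

**Lemma 8.** *Let $(Y_s)_{0\le s\le t}$ be a martingale with values in $[0,1]$. Let $a_0,\dots,a_t\in[0,1]$ be deterministic, with $\sum_s|a_{s+1}-a_s|\le V$. Then*
$$\sum_{s=0}^{t-1}\big(\mathbb E|Y_{s+1}-a_s|-\mathbb E|Y_s-a_s|\big)\le10\sqrt{V+2}.$$

*Proof.* Put $\Phi_s(a)=\mathbb E(Y_s-a)_+$. By Jensen's inequality this is nondecreasing in $s$. Since $\mathbb EY_s$ is constant, the sum in the statement equals $2\sum_s(\Phi_{s+1}(a_s)-\Phi_s(a_s))$.

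Let $\varphi_s:(0,1)\to[0,1]$ be nonincreasing and have the law of $Y_s$ under Lebesgue measure. For $\alpha\in[0,1]$,
$$h_s(\alpha):=\int_0^\alpha\varphi_s=\min_{a\in[0,1]}\big(\alpha a+\Phi_s(a)\big).$$
So $h_s(\alpha)$ lies in $[0,1]$ and is nondecreasing in $s$.

Fix an integer $J\ge1$. For $1\le j\le J$, let
$$c_{s,j}=J\big(h_s(j/J)-h_s((j-1)/J)\big)$$
be the average of $\varphi_s$ over the $j$th block of length $1/J$. Monotonicity in $s$ gives $\sum_s|c_{s+1,j}-c_{s,j}|\le2J$. Therefore $\Psi_s(a)=J^{-1}\sum_j(c_{s,j}-a)_+$ satisfies
$$\sum_s\sup_a|\Psi_{s+1}(a)-\Psi_s(a)|\le2J.\tag{8}$$

The remainder is
$$e_s(a):=\Phi_s(a)-\Psi_s(a)=\int_a^1\Big(\big|\{\varphi_s>b\}\big|-J^{-1}\#\{j:c_{s,j}>b\}\Big)\,db .$$
Fix $b$. On every block except at most one, either $\varphi_s>b$ throughout or $\varphi_s\le b$ throughout. The integrand is thus at most $1/J$ in absolute value. So on $[0,1]$ the function $e_s$ is bounded by $1/J$ and is $(1/J)$-Lipschitz. Consequently
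$$\sum_s\big(e_{s+1}(a_s)-e_s(a_s)\big)=e_t(a_t)-e_0(a_0)+\sum_s\big(e_{s+1}(a_s)-e_{s+1}(a_{s+1})\big)\le\frac{2+V}J .$$
Together with (8), this bounds the sum in the statement by $4J+2(V+2)/J$. Take $J=\lceil\sqrt{V+2}\,\rceil\le2\sqrt{V+2}$. ∎

## 4. Proof of Theorem 1

### 4.1 The upper bound

We bound the sensitivity by the absolute increments of a martingale, and control those by a potential built from absolute differences. A related idea is used for regular branching programs in [BRRY].

**Proposition 9.** *If $P$ is lazy on $n$ states and $\Delta$ is admissible at $z$, then $\|\partial(P^t)\|\le1250\sqrt n$ for all $t$.*

*Proof.* Fix $t\ge1$, and put $\sigma=t/(240n)$ and $R=R_\sigma$.

*Step 1.* We show that
$$\|\partial(P^r)\,R\|\le20\sqrt{242n}\qquad(0\le r\le t).\tag{9}$$
Let $f\in[0,1]^S$ and $g=Rf\in[0,1]^S$. Since $\sigma Qg=g-f$, we have $\|Qg\|_\infty\le1/\sigma$.

Start the chain at $x$. For $0\le s\le r$ put
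$$u_s=P^{r-s}g,\qquad Y_s=u_s(X_s),\qquad a_s=u_s(z).$$
Then $Y$ is a $[0,1]$-valued martingale, and $\sum_s|a_{s+1}-a_s|\le r/\sigma\le240n$. Moreover,
$$\mathbb E|Y_{s+1}-a_s|-\mathbb E|Y_s-a_s|=\sum_wP^s(x,w)\Big(\sum_yP(w,y)|u_{s+1}(y)-a_s|-|u_s(w)-a_s|\Big).$$
Every term on the right is nonnegative, because $u_s=Pu_{s+1}$. Keep only the term $w=z$, for which $u_s(z)-a_s=0$. By admissibility,
$$\sum_yP(z,y)|u_{s+1}(y)-a_s|\ge\Big|\sum_y\Delta(z,y)\big(u_{s+1}(y)-a_s\big)\Big|=|(\Delta u_{s+1})(z)|.$$
Since $\partial(P^r)=\sum_{s<r}P^s\Delta P^{r-1-s}$, Lemma 8 gives
$$|(\partial(P^r)g)(x)|\le\sum_{s<r}P^s(x,z)\,|(\Delta u_{s+1})(z)|\le10\sqrt{240n+2}.$$
The matrix $\partial(P^r)R$ has zero row sums, so (4) yields (9).

*Step 2.* Differentiating $RP^r=P^rR$ gives
$$R\,\partial(P^r)=\partial(P^r)\,R+P^r\,\partial R-(\partial R)P^r .$$
By (9) and Lemma 6, $\|R\,\partial(P^r)\|\le20\sqrt{242n}+2$ for $r\le t$.

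*Step 3.* Let $t_1=\lfloor t/2\rfloor$ and $t_2=\lceil t/2\rceil$. By (6), $P^{t_i}=RA_i=A_iR$ with $\|A_i\|\le2$. Hence
$$\partial(P^t)=\partial(P^{t_1})P^{t_2}+P^{t_1}\partial(P^{t_2})=\partial(P^{t_1})R\,A_2+A_1\,R\,\partial(P^{t_2}).$$
Its norm is at most $80\sqrt{242n}+4\le1250\sqrt n$. ∎

*Proof of Theorem 1(a).* We may assume that all $\delta_x\le1$, since otherwise the bound exceeds $2$. For $a\in[0,1]$ the matrix $P_a=(1-a)P+a\tilde P$ is lazy. For $x\ne y$,
$$|\tilde P(x,y)-P(x,y)|\le(e^{\delta_x}-1)\min\{P(x,y),\tilde P(x,y)\}\le2\delta_xP_a(x,y).$$
Thus $\tilde P-P=\sum_z2\delta_z\Delta_z$, where $\Delta_z$ is admissible at $z$ for every $P_a$. Apply Proposition 9 to $P_a$ and integrate over $a$.

For generators $\mathcal L,\tilde{\mathcal L}$, apply the result to the $r$th powers of $I+t\mathcal L/r$ and $I+t\tilde{\mathcal L}/r$. These matrices are lazy for large $r$. Then let $r\to\infty$. ∎

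### 4.2 The lower bound

We first work in continuous time.

*A cycle with one slow state.* Let $1\le b\le2\sqrt N$. Let $Z$ start at $0$ and jump from $j$ to $j+1$ at rate $1/h_j$, where $h_j=b$ if $N$ divides $j$ and $h_j=1$ otherwise. Then $Z\bmod N$ is a Markov chain on $N$ states. Put
$$\ell=N+b-1,\qquad\phi(j)=\sum_{i<j}h_i=j+(b-1)\lceil j/N\rceil .$$
Then $|\phi(j)-j\ell/N|\le b$, and $\phi(Z_t)-t$ is a martingale. In particular $\mathbb EZ_t\le t$. Taking the expected quadratic variation gives
$$\mathbb E(\phi(Z_t)-t)^2=\mathbb E\sum_{i<Z_t}h_i^2\le\mathbb E\big[Z_t+b^2(Z_t/N+1)\big]\le5t+4N .$$
Therefore
$$\Big\|\frac{Z_t}N-\frac t\ell\Big\|_{L^2}\le\frac{\sqrt{5t+4N}+2\sqrt N}{N}.\tag{10}$$

For large $N$, compare $b=\sqrt N$ with $b'=\sqrt N+1000$, and let $\ell,\ell'$ be the corresponding values. Take $t=\ell\ell'/2000$, so that $t/\ell-t/\ell'=\frac12$. The right side of (10) tends to $1/20$ as $N\to\infty$, so it is eventually below $1/16$.

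By Chebyshev's inequality, with probability at least $15/16$ the point $Z_t/N\bmod1$ lies in the open arc of radius $\frac14$ about $t/\ell$. For the second chain the same holds about $t/\ell'$. These arcs are disjoint. So the two laws of $Z_t\bmod N$ are at $\ell^1$-distance at least $7/4$.

*Spreading the change over many rows.* We amplify a small bias by requiring a run of successes, in the spirit of finite-memory tests [HC]. Put
$$\kappa=\lceil k/2\rceil,\qquad N=n-\kappa+1\ge n/2,\qquad\gamma=\kappa^{-1}\log(b'/b)\le\frac{3000}{k\sqrt n}.$$
Replace the edge $0\to1$ of the cycle by a path $0=g_0,g_1,\dots,g_\kappa=1$ through $\kappa-1$ new states. For $p\in\{1,e^{-\gamma}\}$ and $\omega>0$, use the following rates:

* $g_0\to g_1$ at rate $2^{\kappa-1}p/b$;
* $g_i\to g_{i+1}$ at rate $\omega p$, and $g_i\to0$ at rate $\omega(2-p)$, for $1\le i<\kappa$.

The two resulting chains are irreducible on $n$ states and differ in $\kappa\le k$ rows. Since $1\le2-e^{-\gamma}\le e^\gamma$, they satisfy (1) with $\delta_x\le\gamma$.

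Deleting the time spent in the new states leaves the cycle with rate
$$(2^{\kappa-1}p/b)(p/2)^{\kappa-1}=p^\kappa/b$$
from $0$ to $1$. This equals $1/b$ for the first chain and $1/b'$ for the second. Each passage through the new states has mean duration at most $\kappa/(2\omega)$, and passages start at a rate independent of $\omega$. As $\omega\to\infty$, the time-$t$ laws therefore converge to those of the two cycles. For large $\omega$ their distance exceeds $3/2$.

Finally, replace each generator $\mathcal L$ by $I+t\mathcal L/r$ with $r$ large. This gives lazy chains satisfying the same bound (1), whose $r$th powers are at distance at least $1$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* We have $q\le\beta\le\eta$ and $\beta\le1$. If $q>\frac12$, both bounds are trivial. So assume that $\bar P$ is lazy. Put $Q=P-I$ and $\bar Q=\bar P-I$. The sequence $\gamma_r=\|\bar Q\bar P^r\|$ is nonincreasing, and Lemma 7 applied to $\bar P$ gives
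$$\gamma_0=2q,\qquad\sum_r\gamma_r\le1920\,m^2.\tag{11}$$

Let $G(x,y)=\mathbb E_x\#\{0\le s<\tau:X_s=y\}$, so that $\|G\|=T$. Let $\Lambda$ be the $S\times M$ matrix with $\Lambda(i,i)=D_i$ for $i\in M$ and all other entries zero. Conditioning on the first step, separately for rows inside and outside $M$, gives
$$QH=\Lambda\bar Q,\qquad QG=\Lambda U-I.\tag{12}$$

Put $\Xi=I-UH$. The matrix $UH$ is stochastic. For $j\ne i$, the Markov property gives
$$(UH)(i,j)=D_i^{-1}\,\mathbb E_i[\tau^+-1;\ X_{\tau^+}=j].$$
Hence $\|\Xi\|\le2\beta$.

Fix $x\in S$ and put $d_s=(P^s\Lambda\mathbf 1)(x)$. By (12), $d_s-1=(P^sQG\mathbf 1)(x)$. Since $0\le G\mathbf 1\le T$,
$$\sum_{s=a}^{b}(d_s-1)\le T\quad(a\le b),\qquad d_t\le1+T\|QP^t\|,\tag{13}$$
where the first bound follows by telescoping.

We now add a first-order corrector to $H$. Let $W=H-GH\bar Q$, so that $\|W-H\|\le2Tq$. By (12),
$$\begin{aligned}PW-W\bar P&=QW-W\bar Q\\&=\Lambda\bar Q-(\Lambda U-I)H\bar Q-H\bar Q+GH\bar Q^2\\&=(\Lambda\Xi+GH\bar Q)\,\bar Q .\end{aligned}$$
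Telescoping gives
$$P^tW-W\bar P^t=\sum_{r=0}^{t-1}P^{t-1-r}(\Lambda\Xi+GH\bar Q)\,\bar Q\bar P^r .$$
Row $x$ of this matrix has $\ell^1$-norm at most $\sum_{r<t}(2\beta d_{t-1-r}+2Tq)\gamma_r$. Since $\gamma_r$ is nonnegative and nonincreasing, summation by parts and (13) give
$$\sum_{r<t}(d_{t-1-r}-1)\gamma_r\le T\gamma_0=2Tq.$$
Using (11), and then replacing $W$ by $H$, we obtain
$$\|P^tH-H\bar P^t\|\le3840\,m^2\eta+4\beta Tq+4Tq\le3848\,m^2\eta .\tag{14}$$
This proves (2).

For (3), equation (12) gives
$$I-HU=(\Lambda U-QG)(I-HU)=\Lambda\Xi U-QG(I-HU).$$
By (13),
$$\|P^t-P^tHU\|\le2\beta\big(1+T\|QP^t\|\big)+2T\|QP^t\|\le2\eta+4T\|QP^t\| .$$
Adding (14) proves (3). The last assertion of the theorem is Lemma 5. ∎

*Proof of Corollary 3.* Fix $i\in M$, and put $M'=M\setminus\{i\}$ and $q_i=1-\bar P(i,i)$. The strong Markov property gives
$$\mathbb E_i\tau_{M'}=D_i+K(i,i)\,\mathbb E_i\tau_{M'},$$
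so $\mathbb E_i\tau_{M'}=1/q_i$. Hence $\mathbb E_x\tau_{M'}\le T+1/q_i$ for every $x$, and so $\theta_{m-1}\le\theta_m+1/q_i$. As $\rho\le\frac12$, it follows that
$$Tq\le\theta_mq\le2\rho .$$

It remains to bound $\beta$. For every $x$ we have $\mathbb E_x\tau^+\le1+T=\theta_m$. With $b=\lceil2\theta_m\rceil\le3\theta_m$, Markov's inequality gives $\mathbb P_x(\tau^+>b)\le\frac12$. For an integer $l\ge1$ and $s\geq 0$, the Markov property then gives
$$\mathbb P_i(\tau^+>s+lb)\le2^{-l}\,\mathbb P_i(\tau^+>s).$$
Summing over $s$ yields $\mathbb E_i(\tau^+-lb)_+\le2^{-l}D_i$. Since $\mathbb P_i(X_{\tau^+}\ne i)=q_iD_i$,
$$\beta\le lbq+2^{-l}\le6l\rho+2^{-l}.$$
Take $l=\lceil\log_2(1/\rho)\rceil$. Then $\eta\le(6l+3)\rho\le9\rho\log_2(2/\rho)$. ∎

## 6. Proof of Theorem 4

All implied constants depend only on $P_0$.

Under $P_0$, the set $M$ is accessible from every state. So $(I-P|_{M^c})^{-1}$, which is the nonzero block of $G$, is a smooth function of $P$ near $P_0$. The same is therefore true of $H,K,D,U$, and of
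$$\mathbb E_i[\tau^+;X_{\tau^+}=j]=D_i(UH)(i,j)+K(i,j)\qquad(i,j\in M,\ i\ne j).$$
At $P_0$ these last quantities vanish, $H=H_0$ and $K=I$. Also $D_{x_i}=1/\nu_i(x_i)$ at $P_0$, by Kac's formula. Hence
$$\eta=O(\varepsilon),\qquad\|H-H_0\|=O(\varepsilon),\qquad\nu_i(x_i)D_{x_i}=1+O(\varepsilon).$$

For small $\varepsilon$, both $\bar P$ and $\hat P$ are lazy. Their off-diagonal entries in row $x_i$ differ by exactly the factor $\nu_i(x_i)D_{x_i}$. Theorem 1 gives $\sup_t\|\bar P^t-\hat P^t\|=O(\varepsilon)$. Combining this with (2),
$$\sup_t\|P^tH_0-H_0\hat P^t\|=O(\varepsilon).\tag{15}$$
We also use the identity
$$P^t-P_0^t=\sum_{s<t}P^s(P-P_0)P_0^{t-1-s}.\tag{16}$$

**(a)** The norms $\|P_0^r\mathbf 1_F\|_\infty$ are summable, and $P_0^t(x,F)=0$ for $x\notin F$. By (16), $\sup_tP^t(x,F)=O(\varepsilon)$ for such $x$. Moreover,
$$\sum_j\big|(P^tH_0)(x,x_j)-P^t(x,E_j)\big|=P^t(x,F).$$
For $x\in E_i$, the row $H_0(x,\cdot)$ is the point mass at $x_i$. So (a) follows from (15).

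**(b)** By aperiodicity, $P_0^r$ converges geometrically to $\Pi=H_0U_0$. Multiply (16) on the right by $I-\Pi$. This gives $P^t(I-\Pi)=P_0^t-\Pi+O(\varepsilon)$, uniformly in $t$. By (15), $P^t\Pi=H_0\hat P^tU_0+O(\varepsilon)$. Add the two estimates.

**(c)** Write $a\approx b$ for $a/b=1+O(\varepsilon)$. For $x\ne y$ let $e(x,y)=\mathbb P_x(\tau_y<\tau_x^+)$. By [BL, Proposition 2.1], every finite irreducible chain satisfies
$$\mu(x)e(x,y)=\mu(y)e(y,x).\tag{17}$$

Let $x,y\in E_i$. The $P$-chain and the $P_0$-chain from $x$ can be coupled to agree up to $\tau_y^+$, except with probability $O(\varepsilon)$. This has two consequences. First, by (17) for $P$ and for $P_0|_{E_i}$,
$$\mu(x)/\mu(y)\approx\nu_i(x)/\nu_i(y).$$
Second, by the strong Markov property at $\tau_{E_i}$,
$$e(z,y)\approx\mathbb P_z(\tau_{E_i}<\tau_z^+)\qquad(z\notin E_i).$$
For $x\in E_i$ and $j\ne i$, these facts and (17) give
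$$\mathbb P_x(\tau_{E_j}<\tau_x^+)\approx e(x,x_j)=\frac{\mu(x_j)}{\mu(x)}e(x_j,x)\approx\frac{\mu(x_j)}{\mu(x)}e(x_j,x_i)\approx\frac{\nu_i(x_i)}{\nu_i(x)}e(x_i,x_j).$$
Multiply by $\nu_i(x)^2$ and sum over $x\in E_i$. The right side becomes $\nu_i(x_i)e(x_i,x_j)$. This equals $\hat{\mathbb P}_{x_i}(\tau_{x_j}<\tau_{x_i}^+)$, because $\hat P$ is the trace chain $K$ slowed down at each $x_i$ by the factor $\nu_i(x_i)$.

For the same reason, $\hat\mu(x_i)$ is proportional to $\mu(x_i)/\nu_i(x_i)\approx\mu(E_i)$. Averaging the bound $P^t(x,F)=O(\varepsilon)$ over $t$ shows that $\sum_i\mu(E_i)=1-O(\varepsilon)$. Hence $\hat\mu(x_i)\approx\mu(E_i)$. ∎
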